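\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ork}{\operatorname{rank}_{\perp}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

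\begin{document}

\title{The worst case of best rank one approximation\\ for real tensors of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how small the largest singular value of a real $d$-mode tensor can be in comparison with its
Hilbert--Schmidt norm. The minimal quotient is the best rank one approximation ratio. We find it exactly, in
every order, for all formats with sides in $\{2,3,4,7,8\}$, and for all formats $3\times m\times n$. Its inverse
square is the number of index tuples with Nim-sum zero, and this number is also the maximal orthogonal rank. For
$3\times\ldots\times3$ tensors it equals $\lceil 3^d/4\rceil$. We also show that for all $m$ and $d$ there is an
$m\times\ldots\times m$ tensor with entries $\pm1$ and largest singular value $O(m\sqrt{\ln m})$. This determines
the ratio up to a factor $O(\sqrt{m\ln m})$, uniformly in $d$. Similarly, there are $d$-linear maps on $\R^m$
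that multiply norms up to a factor $1\pm\varepsilon$, with a target whose dimension is nearly quadratic in $m$
and independent of $d$.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 15A18, 15A60, 15A66, 15A69, 41A50, 55M20.

\noindent{\bf Key words.} Singular vector tuples, best rank one approximation ratio, orthogonal rank,
Stiefel--Whitney classes, Nim-sum, Clifford algebras.

\section{Introduction}\label{sec:intro}

Friedland and Ottaviani \cite{FO} counted the singular vector tuples of a generic tensor, and proved that almost
every real tensor has only one best rank one approximation. This paper is about the quality of that
approximation: what part of a tensor is it guaranteed to capture?

We first fix the notation. A \emph{format} is a tuple $\m=(m_1,\ldots,m_d)$ of positive integers, which we call
its \emph{sides}. Put $|\m|:=m_1\cdots m_d$ and $\R^\m:=\otimes_{i=1}^d\R^{m_i}$. The format with $d$ sides equal
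to $m$ is written $m^{\times d}$. We identify $\cT\in\R^\m$ with the multilinear form
$\cT(\x_1,\ldots,\x_d)=\langle\cT,\x_1\otimes\ldots\otimes\x_d\rangle$, and write $\|\cT\|$ for its
Hilbert--Schmidt norm. The real singular vector tuples of $\cT$ are the critical points of this form on the
product of the unit spheres. The largest singular value, or spectral norm, is
\[
\sigma_1(\cT):=\max\{\cT(\x_1,\ldots,\x_d):\ \|\x_1\|=\ldots=\|\x_d\|=1\}.
\]
A best rank one approximation $\cX$ of $\cT$ satisfies $\|\cT-\cX\|^2=\|\cT\|^2-\sigma_1(\cT)^2$. Define
\[
\rho(\m):=\max_{\cT\in\R^\m\setminus\{0\}}\frac{\|\cT\|^2}{\sigma_1(\cT)^2}.
\]
Then $\|\cT-\cX\|^2\le(1-1/\rho(\m))\|\cT\|^2$, and this constant is sharp. The number $\rho(\m)^{-1/2}$ is the
\emph{best rank one approximation ratio} of Qi \cite{Qi}.

The \emph{orthogonal rank} $\ork\cT$ is the least number of pairwise orthogonal rank one tensors with sum $\cT$.
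Let $R(\m)$ be its maximum on $\R^\m$. Every term of an orthogonal decomposition has norm at most $\sigma_1(\cT)$,
and the fibers along one mode give such a decomposition. Hence
\begin{equation}\label{eq:trivial}
\rho(\m)\le R(\m)\le\frac{|\m|}{\max_i m_i}.
\end{equation}

For matrices the singular value decomposition shows that all three numbers equal $\min(m_1,m_2)$.
For $d\ge3$ much less is known. Li, Nakatsukasa, Soma and Uschmajew \cite{LNSU} proved that the outer terms of
\eqref{eq:trivial} agree exactly when the format carries an orthogonal tensor. For $m^{\times d}$ this means
$m\in\{1,2,4,8\}$. Apart from such formats, the exact values that we know of have $d=3$. They are the formats
with sides at most $4$ treated by K\"uhn and Peetre \cite{KP}, the formats $(2,m,n)$ of Kong and Meng \cite{KM},
and the value $\rho(3,3,3)=7$ of Agrachev, Kozhasov and Uschmajew \cite{AKU}.

Write $i\oplus j$ for the Nim-sum of two nonnegative integers, that is, their binary sum without carries. Let
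\[
\nu(\m):=\#\{(i_1,\ldots,i_d):\ 0\le i_k<m_k,\quad i_1\oplus\ldots\oplus i_d=0\}.
\]
Our first main result gives exact values in every order.

\begin{theo}\label{thm:exact}
Let $d\ge2$. The equalities $\rho(\m)=R(\m)=\nu(\m)$ hold in each of the following cases.
\begin{enumerate}
\item Every side has the form $2^k$ or $2^k-1$, and at most two sides exceed $8$.
\item $\m=(3,m_2,m_3)$.
\item $\m=(4,m_2,m_3)$, unless $m_2=m_3\in\{6,10,14,\ldots\}$.
\end{enumerate}
In particular,
\[
\rho(3^{\times d})=\lceil 3^d/4\rceil,\qquad \rho(7^{\times d})=\lceil 7^d/8\rceil .
\]
\end{theo}

We list some values at the end of \S\ref{sec:exact}.

We now turn to general formats. Here the known lower bounds for $\rho(\m)$ come from tensors with independent
random entries \cite{CKP,LNSU}. In the explicit form of Kozhasov and Tonelli-Cueto \cite[Theorem 1.1]{KT}, they
show that \eqref{eq:trivial} is sharp up to the factor $100\,d\ln d$. One can avoid the dependence on $d$ by
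chaining Hurwitz--Radon multiplications, compare \cite{LNSU,Sh}, but then one loses a factor exponential in the
sides. Our second main result avoids both losses.

\begin{theo}\label{thm:uniform}
\begin{enumerate}
\item Let $m_1\ge\ldots\ge m_d\ge2$ and $0\le k<d$. There is $\cT\in\R^\m$ with all entries $\pm1$ such that
\begin{equation}\label{eq:uniform}
\sigma_1(\cT)^2\le17\Big((m_1+\ldots+m_k)\ln(8k+1)+m_{k+1}^2\ln(8m_{k+1}+1)\Big).
\end{equation}
In particular, for all $m\ge2$ and all $d$,
\begin{equation}\label{eq:cube}
\frac{m^{d-2}}{17\ln(8m+1)}\le\rho(m^{\times d})\le m^{d-1}.
\end{equation}
\item Let $m\ge2$, $0<\varepsilon<1$ and $M\ge36\,\varepsilon^{-2}m^2\ln(1+8m/\varepsilon)$. For every $d$ there
is a $d$-linear map $B:(\R^m)^d\to\R^M$ such that for all $\x_1,\ldots,\x_d\in\R^m$
\begin{equation}\label{eq:near}
(1-\varepsilon)\prod_{i=1}^d\|\x_i\|\le\|B(\x_1,\ldots,\x_d)\|\le(1+\varepsilon)\prod_{i=1}^d\|\x_i\|.
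\end{equation}
\end{enumerate}
\end{theo}

The bound \eqref{eq:cube} improves the one from independent entries once $d$ exceeds a constant multiple of $m$,
and the gain is unbounded as $d$ grows. Part 1 is also an inequality of Kahane--Salem--Zygmund type for real
Euclidean spaces, with a constant that does not depend on the order. See \cite{PR} for recent work on sign
tensors in this setting. Part 2 says that all real rank one tensors keep their norms approximately under one
linear map to $\R^M$, although they form a set of dimension $d(m-1)+1$, which can be arbitrarily large compared
with $M$.

These theorems fall short of a determination of $\rho(\m)$ for all formats. The sides $5$ and $6$ are covered
only in special cases, and the two bounds in \eqref{eq:cube} differ by a factor of order $m\ln m$.

The paper is organized as follows. In \S\ref{sec:top} we recall the facts on Stiefel--Whitney classes that we
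need, and apply them to slices of tensors. In \S\ref{sec:rank} we bound the orthogonal rank. In
\S\ref{sec:exact} we construct extremal tensors and prove Theorem \ref{thm:exact}. In \S\ref{sec:cliff} we prove
Theorem \ref{thm:uniform}. In \S\ref{sec:limit} we discuss the limit $d\to\infty$ and state two problems.

\section{Stiefel--Whitney classes and slices of tensors}\label{sec:top}

In \cite{FO} Chern classes force the existence of complex singular vector tuples. We use their real analogs to
force the existence of slices of small orthogonal rank. Cohomology is singular, with coefficients in $\F_2$.
General references are \cite{Ha,MS}.

\subsection{Basic facts}

A double cover, or the associated real line bundle $L$, has a class $w_1(L)\in\rH^1$. It is natural under
pullback, and $w_1(L\otimes L')=w_1(L)+w_1(L')$. We use three standard facts.
\begin{itemize}
\item[(F1)] Let $x$ be the class of the tautological line bundle on $\P(\R^a)$. Then
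$\rH^*(\P(\R^a))=\F_2[x]/(x^a)$. For any space $U$, the ring $\rH^*(U\times\P(\R^a))$ is a free
$\rH^*(U)$-module with basis $1,x,\ldots,x^{a-1}$.
\item[(F2)] Let $\mathrm{Fl}(a)$ be the manifold of ordered $a$-tuples of mutually orthogonal lines in $\R^a$, and
let $x_1,\ldots,x_a$ be the classes of its tautological line bundles. The sum of these bundles is trivial, so
all elementary symmetric functions of $x_1,\ldots,x_a$ of positive degree vanish.
\item[(F3)] If open sets $O_1,\ldots,O_a$ cover a space, and the class $\alpha_i$ restricts to zero on $O_i$ for
each $i$, then $\alpha_1\cdots\alpha_a=0$.
\end{itemize}

\subsection{Unavoidable sets}

The next definition is a form of the cohomological index of Yang \cite{Ya}.

\begin{defn}
Let $V$ be a finite dimensional real vector space. Let $W\subset V$ be closed, with $0\in W$ and $W=-W$. Put
$U(W):=(V\setminus W)/\{\pm1\}$, and let $t\in\rH^1(U(W))$ be the class of the double cover
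$V\setminus W\to U(W)$. We call $W$ \emph{$k$-unavoidable} if $t^k=0$.
\end{defn}

For $\cT\in\R^a\otimes V$ and $\x\in\R^a$ we denote by $\cT\times\x\in V$ the contraction in the first factor.
If $\|\x\|=1$ we call it a \emph{slice} of $\cT$.

\begin{lemma}\label{lem:unav}
The set $\{0\}\subset\R^c$ is $c$-unavoidable. If $W\subset V$ is $k$-unavoidable, then the following hold.
\begin{enumerate}
\item Let $a\ge k$. For each $\cT\in\R^a\otimes V$ there are $a-k$ orthonormal vectors $\x_i$ with
$\cT\times\x_i\in W$.
\item Let $W'$ be the set of all $\cT\in\R^a\otimes V$ that have a slice in $W$. If $j<a$ and $\binom kj$ is odd,
then $W'$ is $(k-j)$-unavoidable.
\item Let $W''$ be the set of all $\cT\in\R^a\otimes V$ for which there is an orthonormal basis
$\x_1,\ldots,\x_a$ with all $\cT\times\x_i\in W$. Then $W''$ is $ak$-unavoidable.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $(\R^c\setminus\{0\})/\{\pm1\}$ is homotopy equivalent to $\P(\R^c)$, which gives the first claim.

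\emph{1.} Let $E\subset\R^a$ be a subspace of dimension $k+1$. Suppose that no unit vector of $E$ gives a slice
in $W$. Then $\x\mapsto\cT\times\x$ induces a map $\P(E)\to U(W)$ that pulls $t$ back to $x$. This is impossible,
because $t^k=0$ and $x^k\ne0$. So we can choose $\x_1,\ldots,\x_{a-k}$ one at a time, each in the orthogonal
complement of the previous ones.

\emph{2.} The sets $W'$ and $W''$ are symmetric and contain $0$. They are closed, since spheres and orthogonal
groups are compact. The map
\[
U(W')\times\P(\R^a)\to U(W),\qquad(\pm\cT,\pm\x)\mapsto\pm\,\cT\times\x,
\]
is well defined. Contraction is odd in each argument, so this map pulls $t$ back to $t'+x$, where $t'$ is the
class on $U(W')$. Thus $(t'+x)^k=0$. By (F1) the coefficient $\binom kj(t')^{k-j}$ of $x^j$ vanishes.

\emph{3.} Let $O_i\subset U(W'')\times\mathrm{Fl}(a)$ be the open set where the slice along the $i$-th line is not
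in $W$. By the definition of $W''$ these sets form a cover. Let $t''$ be the class on $U(W'')$. As in part 2,
$(t''+x_i)^k$ restricts to zero on $O_i$. Now (F3) and (F2) give
\[
0=\prod_{i=1}^a(t''+x_i)^k=(t'')^{ak}.
\]
Restrict this equality to $U(W'')\times\{\text{a point}\}$.
\end{proof}

\section{Upper bounds for the orthogonal rank}\label{sec:rank}

If $\x_1,\ldots,\x_a$ is an orthonormal basis of $\R^a$, then $\cT=\sum_i\x_i\otimes(\cT\times\x_i)$. Therefore
\begin{equation}\label{eq:slices}
\ork\cT\le\sum_{i=1}^a\ork(\cT\times\x_i).
\end{equation}
We allow the empty format $\emptyset$, with $\R^\emptyset=\R$ and $|\emptyset|=\nu(\emptyset)=1$. A nonzero scalar
has orthogonal rank $1$.

In order three one saves terms in \eqref{eq:slices} by choosing singular slices, which exist because a
determinant of odd size changes sign; compare \cite{AKU,KM}. To continue in higher order we keep track of how
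unavoidable it is to save one more term.

\begin{defn}
A format $\p$ has \emph{type $(r,k)$} if $R(\p)\le r$, and there is a $k$-unavoidable set in $\R^\p$ all of whose
elements have orthogonal rank at most $r-1$.
\end{defn}

The empty format has type $(1,1)$, with the set $\{0\}$.

\begin{lemma}\label{lem:step}
Assume that $\p$ has type $(r,1)$.
\begin{enumerate}
\item The format $(a,\p)$ has type $(a(r-1)+1,\,a)$.
\item If $a$ is odd, then $(a,a,\p)$ has type $(r',1)$, where $r'-1=a^2(r-1)+a-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset\R^\p$ be the given $1$-unavoidable set, and put $r_1:=a(r-1)+1$.

\emph{1.} By part 1 of Lemma \ref{lem:unav}, each tensor in $\R^a\otimes\R^\p$ has slices in $W$ along $a-1$
orthonormal vectors. By \eqref{eq:slices} its orthogonal rank is at most $(a-1)(r-1)+r=r_1$. The elements of
$W''$ have orthogonal rank at most $a(r-1)=r_1-1$, and $W''$ is $a$-unavoidable by part 3 of Lemma
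\ref{lem:unav}.

\emph{2.} By \eqref{eq:slices} we have $R(a,a,\p)\le ar_1=r'$. A tensor that has a slice in $W''$ has orthogonal
rank at most $r'-1$. Apply part 2 of Lemma \ref{lem:unav} to $W''$, with $k=a$ and $j=a-1$. Since
$\binom a{a-1}=a$ is odd, the set of these tensors is $1$-unavoidable.
\end{proof}

The conclusion of part 2 has the same form as the hypothesis, so the lemma can be iterated.

\begin{corol}\label{cor:odd}
If $m$ is odd, then $R(m^{\times d})\le\lceil m^d/(m+1)\rceil$.
\end{corol}

\begin{proof}
For even $d$, induction with part 2 of Lemma \ref{lem:step} shows that $m^{\times d}$ has type $(r,1)$ with
$r-1=(m^d-1)/(m+1)$. For odd $d$, part 1 then gives the bound $(m^d+1)/(m+1)$.
\end{proof}

We next describe formats for which this iteration produces $\nu(\m)$.

\begin{defn}\label{def:tame}
The \emph{tame} formats are obtained from the following rules, up to the order of the sides.
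\begin{enumerate}
\item The empty format is tame.
\item Let $\n=(n_1,\ldots,n_s)$ be any format, possibly empty. If $i_1\oplus\ldots\oplus i_s<a$ whenever
$0\le i_k<n_k$ for all $k$, then $(a,\n)$ is tame.
\item Let $\n$ be tame, and let $q\ge2$ be a power of two that is at least as large as each side of $\n$. If
$a\equiv\pm1\pmod q$, then $(a,a,\n)$ is tame.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:nim}
In rule 2 one has $\nu(a,\n)=|\n|$. In rule 3 one has
\begin{equation}\label{eq:nimrec}
\nu(a,a,\n)=(a-1)|\n|+\nu(\n).
\end{equation}
Every format whose sides have the form $2^k$ or $2^k-1$ is tame.
\end{lemma}

\begin{proof}
In rule 2 each index tuple of $\n$ has exactly one completion with Nim-sum zero.

In rule 3 the Nim-sum $h$ of an index tuple of $\n$ is less than $q$. We count the $i<a$ with $i\oplus h<a$. For
$h=0$ there are $a$ of them. For $h\ne0$, the map $i\mapsto i\oplus h$ is an involution without fixed points on
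each block $\{sq,\ldots,sq+q-1\}$. The set $\{0,\ldots,a-1\}$ consists of complete blocks together with either
$1$ or $q-1$ elements of one more block. In both cases exactly one element leaves the set. This proves
\eqref{eq:nimrec}.

For the last claim let $a$ be the largest side. If $a=2^k$, then rule 2 applies. Assume that $a=2^k-1$ with
$k\ge2$. If $a$ occurs at least twice, use rule 3 with $q=2^k$ and induction on the number of sides. Otherwise
the remaining sides are at most $2^{k-1}$, and rule 2 applies.
\end{proof}

\begin{prop}\label{prop:tame}
If $\m$ is tame, then $R(\m)\le\nu(\m)$.
\end{prop}

\begin{proof}
We show by induction on Definition \ref{def:tame} that for every format $\p$ of type $(r,1)$
\begin{equation}\label{eq:ind}
R(\m,\p)\le|\m|(r-1)+\nu(\m).
\end{equation}
The proposition is the case $\p=\emptyset$, $r=1$.

For empty $\m$, \eqref{eq:ind} says that $R(\p)\le r$. Let $\m=(a,\n)$ be as in rule 2. Slice along all modes of
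$\n$ and use part 1 of Lemma \ref{lem:step}. This gives
\[
R(\m,\p)\le|\n|\,R(a,\p)\le|\n|\big(a(r-1)+1\big)=|\m|(r-1)+\nu(\m).
\]
Let $\m=(a,a,\n)$ be as in rule 3. Then $a$ is odd, so $(a,a,\p)$ has type $(r',1)$ by part 2 of Lemma
\ref{lem:step}. The induction hypothesis for $\n$ and \eqref{eq:nimrec} give
\[
R(\m,\p)\le|\n|\big(a^2(r-1)+a-1\big)+\nu(\n)=|\m|(r-1)+\nu(\m).\qedhere
\]
\end{proof}

For three modes we need one more bound. It is a quantitative form of the theorem of Hopf and Stiefel on
nonsingular bilinear maps \cite[Chapter 12]{Sh}.

\begin{prop}\label{prop:three}
Assume that $\binom cj$ is odd, $j<b$ and $c-j<a$. Then
\[
R(a,b,c)\le ab-\max(a-c+j,\ b-j).
\]
\end{prop}

\begin{proof}
Apply part 2 of Lemma \ref{lem:unav} to $\{0\}\subset\R^c$. We see that the $b\times c$ matrices of rank less
than $b$ form a $(c-j)$-unavoidable set. By part 1 of that lemma, every $a\times b\times c$ tensor has slices of
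rank less than $b$ along $a-c+j$ orthonormal vectors. The orthogonal rank of a matrix is its rank. Hence
\eqref{eq:slices} gives $R(a,b,c)\le ab-(a-c+j)$. For the other bound exchange $a$ with $b$, and $j$ with $c-j$.
\end{proof}

\section{The exact value of the ratio}\label{sec:exact}

The extremal tensors are corners of iterated octonion multiplication. The relation between Nim-sums and
restrictions of normed bilinear maps goes back to Yuzvinsky \cite{Yu}. Iterated multiplication was used in
\cite{LNSU} to obtain orthogonal tensors of higher order.

\begin{prop}\label{prop:oct}
Let $d\ge2$. If at most two sides of $\m$ exceed $8$, then $\rho(\m)\ge\nu(\m)$.
\end{prop}

\begin{proof}
Assume that $m_1,\ldots,m_{d-2}\le8$, and choose $N$ with $8N\ge\max(m_{d-1},m_d)$. The octonions $\Oc$ satisfy
$\|xy\|=\|x\|\|y\|$, and they have an orthonormal basis $e_0,\ldots,e_7$ with $e_ie_j=\pm e_{i\oplus j}$. For
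$x_1,\ldots,x_{d-2}\in\Oc$ and $\y,\z\in\Oc^N$ put
\[
F(x_1,\ldots,x_{d-2},\y,\z):=\sum_{s=0}^{N-1}\big\langle x_1(x_2(\cdots(x_{d-2}\,y_s)\cdots)),\,z_s\big\rangle .
\]
The Cauchy--Schwarz inequality gives $\sigma_1(F)\le1$. Assign the index $8s+i$ to the vector $e_i$ in the $s$-th
copy of $\Oc$. Then the entry of $F$ at $(i_1,\ldots,i_d)$ is $\pm1$ if $i_1\oplus\ldots\oplus i_d=0$, and it is
$0$ otherwise. Let $\cT$ be the restriction of $F$ to the indices $i_k<m_k$. Then $\sigma_1(\cT)\le1$ and
$\|\cT\|^2=\nu(\m)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exact}]
In all three cases Proposition \ref{prop:oct} and \eqref{eq:trivial} give $\nu(\m)\le\rho(\m)\le R(\m)$. It
remains to prove that $R(\m)\le\nu(\m)$. In case 1 this follows from Lemma \ref{lem:nim} and Proposition
\ref{prop:tame}.

Now let $\m=(a,b,c)$ with $a\in\{3,4\}$ and $b\le c$. If $4\lceil b/4\rceil\le c$, then $i\oplus j<c$ for all
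$i<a$ and $j<b$. So $\nu(\m)=ab\ge R(\m)$. Otherwise $b=4u+r$ and $c=4u+s$ with $1\le r\le s\le3$. Then
$\nu(\m)=4au+\nu(a,r,s)$, and a direct count gives the following values of $ab-\nu(\m)$.
\[
\begin{array}{c|cccccc}
(r,s)&(1,1)&(1,2)&(1,3)&(2,2)&(2,3)&(3,3)\\ \hline
a=3&2&1&0&2&1&2\\
a=4&3&2&1&4&2&3
\end{array}
\]
The entry $0$ needs no proof. Consider any other entry with $(r,s)\ne(2,2)$. It equals $a-(s-r+1)$. Take $j=b-1$.
By Lucas' theorem $\binom cj\equiv\binom s{r-1}\equiv1\pmod 2$, and $c-j=s-r+1<a$. So Proposition
\ref{prop:three} gives $R(\m)\le\nu(\m)$.

For $(r,s)=(2,2)$ take $j=4u$. Again $\binom cj$ is odd, and Proposition \ref{prop:three} gives $R(\m)\le ab-2$.
This settles $a=3$. For $a=4$ only the format $(4,2,2)$ is not excluded, and it is tame.

Finally let $m\in\{3,7\}$. Then $\nu(\emptyset)=\nu(m)=1$, and \eqref{eq:nimrec} reads
$\nu(m^{\times(d+2)})=(m-1)m^d+\nu(m^{\times d})$. The sequence $\lceil m^d/(m+1)\rceil$ has the same initial
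values and satisfies the same recursion.
\end{proof}

The same proof gives $\rho(\m)=R(\m)=\nu(\m)$ for every tame format with at most two sides larger than $8$. For
example, this covers $(5,5,\n)$ whenever all sides of $\n$ are at most $4$. Table \ref{tab} compares some values
with the right-hand side of \eqref{eq:trivial}.

\begin{table}[ht]
\centering
$\begin{array}{l|r|r||l|r|r}
\m&\rho(\m)&|\m|/\max m_i&\m&\rho(\m)&|\m|/\max m_i\\ \hline
3^{\times3}&7&9&7^{\times5}&2101&2401\\
3^{\times4}&21&27&2,3,3,3,3&41&54\\
3^{\times5}&61&81&3,5,5&13&15\\
3^{\times6}&183&243&3,6,6&16&18\\
3^{\times7}&547&729&3,7,7&19&21\\
7^{\times3}&43&49&4,5,6&18&20\\
7^{\times4}&301&343&3,3,7,7&57&63
\end{array}$
\caption{Values of $\rho(\m)=R(\m)=\nu(\m)$}\label{tab}
\end{table}

\section{Bounds that do not depend on the order}\label{sec:cliff}

The product of $d$ unit spheres in $\R^m$ has dimension $d(m-1)$, and a tensor with independent entries has to be
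controlled on all of it. We first multiply the $d$ vectors in a Clifford algebra, and only then apply a random
functional. The multiplication preserves norms exactly. Its values lie in a space of exponential dimension, but
they fill a set of dimension less than $m^2$.

\subsection{Clifford products}

Fix $m\ge2$, and let $S:=(\R^2)^{\otimes m}$. Define
\[
\gamma_j:=Z^{\otimes(j-1)}\otimes X\otimes I^{\otimes(m-j)},\qquad
X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad j=1,\ldots,m.
\]
These are symmetric signed permutation matrices, and they anticommute in pairs. For $\x\in\R^m$ put
$\gamma(\x):=\sum_jx_j\gamma_j$. Then
\begin{equation}\label{eq:cliff}
\gamma(\x)\gamma(\y)+\gamma(\y)\gamma(\x)=2\langle\x,\y\rangle I .
\end{equation}
So $\gamma(\x)$ is an orthogonal involution if $\|\x\|=1$. A \emph{word of length $n$} is a product
$\gamma(\x_1)\cdots\gamma(\x_n)$ with unit vectors $\x_i$. The next lemma is the classical Cartan--Dieudonn\'e
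theorem, lifted to the Pin group; see \cite[Chapter I]{LM}. We include a direct proof.

\begin{lemma}\label{lem:short}
Let $n\ge1$, and let $\ell\in\{m-1,m\}$ have the same parity as $n$. Every word of length $n$ equals a word of
length $\ell$.
\end{lemma}

\begin{proof}
If three unit vectors lie in a plane, then their word has the form $\gamma(\y)$ for a unit vector $\y$. Indeed,
expand in an orthonormal basis of the plane and use \eqref{eq:cliff}. The result is some $\gamma(\y)$, and it is
an orthogonal matrix.

Let $\x_1,\ldots,\x_j$ be unit vectors, and let $\z$ be a unit vector in their span. We claim that there are unit
vectors $\y_i$ with
\begin{equation}\label{eq:move}
\gamma(\x_1)\cdots\gamma(\x_j)\gamma(\z)=\pm\gamma(\y_1)\cdots\gamma(\y_{j-1}).
\end{equation}
For $j=1$ this holds because $\z=\pm\x_1$. For $j>1$ choose a unit vector $\w$ in the span of
$\x_1,\ldots,\x_{j-1}$ such that $\z$ lies in the span of $\w$ and $\x_j$. The left-hand side of \eqref{eq:move}
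equals
\[
\big(\gamma(\x_1)\cdots\gamma(\x_{j-1})\gamma(\w)\big)\,\big(\gamma(\w)\gamma(\x_j)\gamma(\z)\big).
\]
By induction the first factor is, up to sign, a word of length $j-2$. The second is a word of length $1$. This
proves the claim.

In a word of length greater than $m$, some vector lies in the span of the preceding ones. By \eqref{eq:move} the
word can be shortened by two, up to sign. Any word can be lengthened by two, since $\gamma_1^2=I$. So we can
reach the length $\ell$. As $\ell\ge1$, the sign can be absorbed in one of the vectors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

After Lemma \ref{lem:short} the argument is the usual one with nets, as in \cite{KT,TS}. The unit sphere of
$\R^m$ has a $\delta$-net with at most $(1+2/\delta)^m$ points \cite[Corollary 4.2.13]{Ve}. Let $F$ be a
multilinear map, and let $\sigma$ be the maximum of $\|F\|$ on tuples of unit vectors. Changing one argument at a
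time, we obtain for unit vectors $\x_i,\y_i$
\begin{equation}\label{eq:lip}
\|F(\x_1,\ldots,\x_n)-F(\y_1,\ldots,\y_n)\|\le\sigma\sum_{i=1}^n\|\x_i-\y_i\|.
\end{equation}
Fix a standard basis vector $\s\in S$.

\medskip
\emph{Part 1.} Put $m:=m_{k+1}$, and view $\R^{m_i}$ as a coordinate subspace of $\R^m$ for $i>k$. Let
$\cG\in\R^{m_1}\otimes\ldots\otimes\R^{m_k}\otimes S$ have independent entries, uniformly distributed in
$\{\pm1\}$. Define $\cT\in\R^\m$ by
\begin{equation}\label{eq:defT}
\cT(\x_1,\ldots,\x_d):=\cG\big(\x_1,\ldots,\x_k,\ \gamma(\x_{k+1})\cdots\gamma(\x_d)\s\big).
\end{equation}
The $\gamma_j$ are signed permutation matrices, so all entries of $\cT$ are $\pm1$.

Let $\ell\in\{m-1,m\}$ have the parity of $d-k$. Let $\cT'$ be the tensor of format
$(m_1,\ldots,m_k,m^{\times\ell})$ given by \eqref{eq:defT} with the same $\cG$ and with $\ell$ Clifford factors.
By Lemma \ref{lem:short}, each value of $\cT$ on unit vectors is a value of $\cT'$ on unit vectors. Hence
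$\sigma_1(\cT)\le\sigma_1(\cT')$.

Choose a $\frac1{4k}$-net in each of the first $k$ spheres, if $k>0$, and a $\frac1{4\ell}$-net in each of the
last $\ell$ spheres. The product of these nets has $N$ points, where
\[
\ln N\le L:=(m_1+\ldots+m_k)\ln(8k+1)+m^2\ln(8m+1).
\]
Let $g_1,\ldots,g_N$ be the values of $\cT'$ at these points. By \eqref{eq:lip} we have
$\sigma_1(\cT')\le2\max_i|g_i|$.

Words are orthogonal matrices. So each $g_i$ is a linear combination of independent signs whose coefficient
vector has norm $1$. Its even moments are at most those of a standard Gaussian variable, and thus
$\E\exp(g_i^2/4)\le\sqrt2$. Jensen's inequality yields $\E\max_ig_i^2\le4\ln(\sqrt2N)$. Since $L\ge4\ln17>8\ln2$,
we obtain
\[
\E\,\sigma_1(\cT)^2\le16L+8\ln2\le17L .
\]
So \eqref{eq:uniform} holds for some $\cG$. The case $k=0$, together with $\|\cT\|^2=|\m|$ and
\eqref{eq:trivial}, gives \eqref{eq:cube}.

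\medskip
\emph{Part 2.} Let $G:S\to\R^M$ be a matrix with independent centered Gaussian entries of variance $1/M$. Put
\[
B(\x_1,\ldots,\x_d):=G\,\gamma(\x_1)\cdots\gamma(\x_d)\s .
\]
It suffices to prove \eqref{eq:near} for unit vectors. By Lemma \ref{lem:short} we may assume that
$d=\ell\in\{m-1,m\}$. Choose an $\frac{\varepsilon}{4\ell}$-net in each sphere. The product of the nets has at
most $e^{L'}$ points, where $L':=m^2\ln(1+8m/\varepsilon)$.

At each of these points $M\|B\|^2$ has the $\chi^2$ distribution with $M$ degrees of freedom. For $0<\eta<1$, the
probability that $|\,\|B\|^2-1|>\eta$ is at most $2e^{-M\eta^2/8}$ \cite[Example 2.11]{Wa}. Take
$\eta=\varepsilon/2$. As $L'>8\ln2$, we have
\[
2e^{L'}e^{-M\varepsilon^2/32}\le2e^{-L'/8}<1 .
\]
Hence there is $G$ such that $|\,\|B\|-1|\le\varepsilon/2$ on the whole product of the nets.

Let $\sigma$ be the maximum of $\|B\|$ on unit vectors. By \eqref{eq:lip},
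$\sigma\le1+\varepsilon/2+\sigma\varepsilon/4$, which gives $\sigma\le1+\varepsilon$. Using \eqref{eq:lip} once
more, we get $\|B\|\ge1-\varepsilon/2-\sigma\varepsilon/4\ge1-\varepsilon$ on all tuples of unit vectors.
\qed

\section{The limit of large order}\label{sec:limit}

A slice of a tensor has spectral norm at most that of the tensor. Hence
$\rho(m^{\times(d+1)})\le m\,\rho(m^{\times d})$, and the sequence $m^d/\rho(m^{\times d})$ is nondecreasing in
$d$. Denote its limit by $\kappa(m)$. Thus the best rank one approximation ratio of $\R^{m^{\times d}}$ is
asymptotic to $\sqrt{\kappa(m)}\,m^{-d/2}$ as $d\to\infty$. Theorems \ref{thm:exact} and \ref{thm:uniform},
Corollary \ref{cor:odd} and \eqref{eq:trivial} give the following.

\begin{corol}
For every $m\ge2$,
\[
2\lceil m/2\rceil\le\kappa(m)\le17\,m^2\ln(8m+1).
\]
Moreover $\kappa(2)=2$, $\kappa(3)=\kappa(4)=4$ and $\kappa(7)=\kappa(8)=8$.
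\end{corol}

In these five cases $\kappa(m)$ is the least $n$ for which there is a normed bilinear map
$\R^m\times\R^n\to\R^n$. By the Hurwitz--Radon theorem this $n$ has the order of magnitude $2^{m/2}$ \cite{Sh}.
So the pattern of the small cases cannot continue.

We end with two problems. First, what is the order of growth of $\kappa(m)$? We do not know whether
$\kappa(m)/m$ is unbounded. Second, does $\rho(\m)\le\nu(\m)$ hold for every format? By Proposition
\ref{prop:oct}, a positive answer would determine the ratio whenever at most two sides exceed $8$. Small cases
that our arguments leave open are $(4,6,6)$ and $(5,5,5)$, where $\nu(\m)$ is $20$ and $19$ respectively.

\end{document}
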